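# On the Single-Particle Spectrum of QCD(1+1) with Many Flavors

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the single-particle content of massless two-dimensional QCD in the Veneziano limit at large $\lambda=N_f/N_c$. Earlier analytic work covers the massive gluon and its two-body bound states. We treat any fixed number $n$ of gluons. They form a non-relativistic chain with contact forces between neighbors, which is open in the fermionic and closed in the bosonic sector. We prove that both chains bind for every $n$, that their ground states form two trajectories $M^2\propto n^2$ with a common slope, and that the number of bound states grows at least like $\exp(c\,n^{1/4})$. As $\lambda\to\infty$ there are thus infinitely many Regge trajectories, rather than one in each sector. Exactly four states lie below the continuum of their sector. The others lie in the continuum, and we calculate their widths at order $\lambda^{-5}$. The reduction to the chain is perturbative in $1/\lambda$, so adjoint QCD$_2$ ($\lambda=1$) is not solved, but its lowest numerically known states fit the classification.

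## 1 Introduction

Two-dimensional QCD with massless quarks can be diagonalized numerically to high accuracy, and yet it is not known which particles it contains. In the Veneziano limit its massive spectrum depends on one parameter, $\lambda=N_f/N_c$. At $\lambda=0$ one finds the single Regge trajectory of 't Hooft [1]. At $\lambda=\infty$ the color current creates a free boson of mass squared $g^2N_f/\pi$ [2], which we call the gluon. At $\lambda=1$ the universality of Kutasov and Schwimmer [3] yields the spectrum of QCD$_2$ with one adjoint Majorana fermion.

Trittmann computed the spectrum as a function of $\lambda$, using $SU(N_c)$ currents in discretized light-cone quantization (DLCQ) [4, 5]. At large $\lambda$ he found only the free boson and its multi-particle states. Arguing from continuity in $\lambda$, he conjectured that the adjoint theory has one bosonic and one fermionic trajectory, perhaps with $M^2\propto n^2$. He attributed their mixing with multi-particle states to the finite resolution. The asymptotic analysis of the adjoint theory suggests many trajectories instead [6]. Other studies have established the two-particle continua and the lowest masses [7, 8, 9], but the number of trajectories is still open [10].

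The closest analytic results are those of Sun [11], who obtained the gluon mass
$$m^2=\frac{g^2N_c}{\pi}\Big(\lambda+\frac{2\pi}{\sqrt3}+O(1/\lambda)\Big)$$
and showed that two gluons are weakly bound at large $\lambda$. Bound states had also been seen in a truncated meson basis [12]. These calculations stop at two constituents. They therefore cannot count trajectories or give the complete list of stable particles.

We shall treat any number of constituents. In Sec. 2 we bring the equation of motion of the currents into a local form, from which we obtain the scattering amplitudes in Sec. 3. They determine the Hamiltonian of $n$ slow gluons, Sec. 4. It is a polymer Hamiltonian of the kind studied by Thorn for string bits [13]. In Sec. 5 we prove that it has infinitely many trajectories, list the stable particles, and calculate the widths. Sec. 6 states what is and is not established. Appendix A tests the amplitudes against exact DLCQ levels, and Appendix B decides the fate of two three-gluon states that lie exactly at threshold in leading order.

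## 2 QCD in two dimensions

We start from the current formulation of Refs. [3, 5]. The modes obey
$$[J^i_j(p),J^k_l(p')]=\delta^k_jJ^i_l(p+p')-\delta^i_lJ^k_j(p+p')+pN_f\,\delta^i_l\delta^k_j\,\delta(p+p'),\tag{1}$$
and at total light-cone momentum $P$ the masses follow from
$$M^2=\frac{g^2}{\pi}PH,\qquad H=\int_0^\infty\frac{dq}{q^2}\,{\rm Tr}[J(-q)J(q)].\tag{2}$$
In DLCQ the momenta are integers, and their sum is fixed by the harmonic resolution $K$. Single-particle states occur in two current blocks [3], spanned by
$${\rm Tr}[J(-p_1)\cdots J(-p_n)]|0\rangle,\qquad {\rm Tr}[J(-p_1)\cdots J(-p_n)B(-\tfrac12)]|0\rangle .\tag{3}$$
Following Ref. [5], we call them the bosonic and the fermionic sector.

Let $t$ be the time conjugate to $H/N_f$, and put ${\cal J}=J/N_f$. Up to operator ordering, Eqs. (1) and (2) give
$$i\partial_t{\cal J}(p)=\frac{{\cal J}(p)}{p}-\int\frac{dq}{q^2}\,[{\cal J}(q),{\cal J}(p-q)],\tag{4}$$
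with a matrix commutator. To leading order ${\cal J}(p)=\sqrt{p/N_f}\;a(p)$ for $p>0$, with canonical oscillators $a$. Every loop costs a factor $1/N_f$ and gains at most a factor $N_c$. The expansion in $1/\lambda$ is therefore the planar loop expansion, and its leading order is the classical equation (4).

The kernel $1/q^2$ suggests a long-range force, but there is none. In position space define $A$ by $\partial_x^2A=-{\cal J}$. Then Eq. (4) is the zero-curvature condition
$$\partial_t{\cal J}-\partial_xA=i[A,{\cal J}],$$
so there is a unitary $G$ with $\partial_tG=iAG$ and $\partial_xG=i{\cal J}G$. The dressed current $j=G^{-1}{\cal J}G$ satisfies $\partial_tj=G^{-1}(\partial_xA)G$. One more derivative gives
$$\partial_x\partial_tj+j=-i[j,\partial_tj].\tag{5}$$
This form of the non-abelian Schwinger equation [2] is local, and its only propagator is massive.

## 3 Specialties of the large $N_f$ limit

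The limits $\lambda\to\infty$ and $K\to\infty$ do not commute. The gluons in a bound state will have relative momenta of order $1/\lambda$ times their mean momentum, which are resolved only for $K\gtrsim n\lambda$. At fixed $K$ and infinite $\lambda$ one finds the free spectrum of Ref. [5]. We take the continuum limit first.

The state $B(-\frac12)|0\rangle$ in Eq. (3) is a current-algebra primary. It enters $H$ only through $J(0)$, and in the continuum it merely ties up two color indices. The fermionic states are therefore open chains of gluons, and the bosonic states are closed chains, invariant under cyclic shifts [3, 11]. Let $R$ reverse the order of a chain. To leading order the $Z_2$ parity of Ref. [5] is ${\cal T}=(-1)^{n+1}R$ for open and ${\cal T}=(-1)^nR$ for closed chains.

The forces within a chain follow from the color-ordered tree amplitudes, which we generate by iterating Eq. (5) in the manner of Berends and Giele [14]. Each leg has momentum $p_i$ and frequency $\omega_i=1/p_i$, both negative for outgoing legs. For an ordered set $w$ of legs let $p_w$ and $\omega_w$ be the sums, and $s_w=p_w\omega_w$. With $j_w=1$ for a single leg,
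$$(1-s_w)\,j_w=S_w\equiv\sum_{w=w'w''}(\omega_{w'}-\omega_{w''})\,j_{w'}j_{w''}.\tag{6}$$
At $s_w=1$ the invariant amplitude is ${\cal A}=S_w\prod_{i\in w}|p_i|/|p_w|$. For a process with $L$ legs, the matrix element of $H/N_f$ between normalized chains is
$$-{\cal A}\,\lambda^{1-L/2}\prod_{i=1}^L|p_i|^{-1/2}$$
times the momentum delta function. A positive elastic amplitude is thus attractive.

For four legs we have
$$S_{123}=\frac{(\omega_1+\omega_2-\omega_3)(\omega_1-\omega_2)}{1-s_{12}}+\frac{(\omega_1-\omega_2-\omega_3)(\omega_2-\omega_3)}{1-s_{23}}.\tag{7}$$
Put $p_2/p_1=e^\theta$. Two neighbors keep their momenta if $p_3=-p_2$, and exchange them if $p_3=-p_1$. Eq. (7) gives ${\cal A}_t+\sinh\theta$ and ${\cal A}_r$ in the two cases, where
$${\cal A}_t=\cosh\theta+\frac{3}{2\cosh\theta+1},\qquad {\cal A}_r=\frac{6}{4\cosh^2\theta-1}.\tag{8}$$

The term $\sinh\theta$ changes sign if Eq. (4) is iterated instead of Eq. (5). After division by the flux factor $|\sinh\theta|$ it is a constant color rotation, which records that $G$ jumps across a gluon. This is the braiding to be expected of particles that interpolate between the vacua of the theory [15]. In the planar limit it is one phase for each link of the chain. These phases commute, and we absorb them into the asymptotic states.

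At threshold, with all $|p_i|=1$, Eq. (7) is regular and gives
$$S_{++-}=S_{-++}=2,\qquad S_{+-+}=-4 .\tag{9}$$

The number of gluons is not conserved. Three gluons with $p=1$ can turn into two with $q+q'=3$ and $qq'=1$. Currents made of equal momenta vanish, so only one term of the recursion contributes to $w=(1,1,1,-q)$. Both of its propagators have $1-s=2$, and its vertices are $1+q'$, $q'$ and $q'-1$. Hence
$${\cal A}_{3\to2}=\frac{q}{q'}\,\frac{q'(q'^2-1)}{4}=\frac{q'-q}{4}=\pm\frac{\sqrt5}{4}.\tag{10}$$

## 4 The Hamiltonian

Consider $n$ gluons with momenta $p_i=1+k_i$, where the $k_i$ are small and sum to zero. Since all forces have short range, we can match the amplitudes to a local non-relativistic Hamiltonian in the standard way [16]. According to Eq. (9), the slow modes obey
$$i\partial_ta=\frac ap-\frac{2}{N_f}[a,[a,a^\dagger]] .$$
The last term derives from the interaction
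$$\frac1{N_f}:\!{\rm Tr}[a^\dagger,a]^2\!:\;=\;\frac{2}{N_f}:\!{\rm Tr}[a^\dagger aa^\dagger a-a^\dagger a^\dagger aa]\!:\,,$$
integrated over momenta with a delta function.

The first trace splits and joins chains, and drops out in the Veneziano limit. The second acts on each pair of neighbors with a factor $N_c$. Its constant kernel $-2/\lambda$ is the potential $-(4\pi/\lambda)\delta(x_i-x_{i+1})$. Expanding the free energies $1/p_i$, we obtain
$$\frac H{N_f}=n+\sum_ik_i^2-\frac{4\pi}{\lambda}\sum_{\rm links}\delta(x_i-x_{i+1}).$$
We now rescale the coordinates by $\kappa=2\pi/\lambda$ and use Eq. (2) with $P=n$. In terms of the physical gluon mass $m$,
$$M=m\big[\,n+\kappa^2h_n+O(\kappa^3)\big],\qquad h_n=-\frac12\sum_{i=1}^n\partial_i^2-\sum_{\rm links}\delta(y_i),\tag{11}$$
where $y_i=x_{i+1}-x_i$ and the center of mass is removed. The open chain has $n-1$ links. The closed chain has $n$, and its wavefunctions are cyclically invariant.

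The error in Eq. (11) follows by power counting. An operator acting on $b$ gluons, with $d$ derivatives and generated at $l$ loops, has a coefficient of order $\kappa^{b-1+l}$ and a matrix element of order $\kappa^{b-1+d}$. It shifts $M/m$ by $\kappa^{2(b-1)+d+l}$. Only the contact term, $b=2$ and $d=l=0$, contributes at order $\kappa^2$, and $h_n$ sums all its iterations.

This counting allows no logarithms. A two-body truncation in Ref. [11] shows corrections of relative size $\ln\lambda/\lambda$, but as noted there it omits other terms of the same order. Only Appendix B relies on the form of the corrections.

## 5 Results

We denote the ground states of the open and closed chains by $F_n$ and $B_n$, and their energies by $e_n$ and $\bar e_n$. Note that the index counts gluons.

### 5.1 The stable particles

For two gluons $h_2=-\partial_y^2-\delta(y)$ in the open and $-\partial_y^2-2\delta(y)$ in the closed chain. Each has one bound state, with $e_2=-\frac14$ and $\bar e_2=-1$. These are the binding energies found by Sun [11].

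In the closed chain of three gluons all pairs are linked. A cyclically invariant wavefunction is a sum of a totally antisymmetric part, which is free, and a totally symmetric part. The latter describes attractive bosons, which have exactly one bound state [17],
$$\psi=\exp\Big(-\frac12\sum_{i<j}|x_i-x_j|\Big),\qquad \bar e_3=-1 .$$
The open chain of three gluons was solved by Gaudin and Derrida [18]. It has exactly one bound state, which is even under $R$ and has $e_3=-0.5219$ [19].

Both three-gluon problems also have a bounded solution exactly at the threshold $F_1+F_2$ [19]. We show in Appendix B that the closed one is repelled into the continuum. The open one, which is odd under $R$, becomes a bound state $F_3'$ with
$$M_{F_1}+M_{F_2}-M_{F_3'}\simeq\frac34\Big(\frac{37}{72}\Big)^2\kappa^6\,m .\tag{12}$$

| state | ${\cal T}$ | $(n-M/m)/\kappa^2$ | status | candidate $M^2$ at $\lambda=1$ |
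|---|---|---|---|---|
| $F_1$ | $+$ | $0$ | stable | 5.75 |
| $F_2$ | $-$ | $1/4$ | stable | 17.29 |
| $B_2$ | $+$ | $1$ | stable | 10.84 |
| $B_3$ | $-$ | $1$ | stable | 25.73 |
| $F_3$ | $+$ | $0.5219$ | resonance | 35.25 |
| $F_3'$ | $-$ | $1/4$ | resonance | 40.24 |

*Table 1: All single-particle states with up to three gluons at large $\lambda$. The last column quotes Refs. [4, 5] in units of $g^2N_c/\pi$; see Sec. 5.5.*

The continuum starts at $2m$ in both fermionic sectors and in the even bosonic sector. Two gluons in a closed chain always have ${\cal T}=+$, so the odd bosonic continuum starts at $M_{F_1}+M_{F_2}\approx3m$. Every state of four or more gluons lies above these thresholds, and so does every fermionic state of three. Hence *exactly four states lie below the continuum of their sector*: $F_1$, $F_2$, $B_2$ and $B_3$.

### 5.2 The leading trajectories

The statements of this and the next subsection are exact properties of $h_n$. We use two standard facts. First, $e^{-\beta h_n}$ has a positive kernel, so a ground state is unique and positive. In particular, it is even under $x\to-x$, and cyclically invariant in the closed chain. Second, by the HVZ theorem [20] the spectrum is discrete below the lowest energy of two separated clusters.

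In the link variables the kinetic energy of the open chain is
$$\frac12\sum_{i=1}^n\int|(\partial_{y_{i-1}}-\partial_{y_i})\psi|^2,\qquad \partial_{y_0}=\partial_{y_n}=0 .$$
Following the argument for polymer formation [13], we join two open chains by the trial function
$$\psi_a(y_1,\dots,y_{a-1})\,e^{-|y_a|/2}\,\psi_b(y_{a+1},\dots,y_{a+b-1}).$$
All factors are real, so the mixed derivatives between different factors integrate to zero. Therefore
$$e_{a+b}\le e_a+e_b-\tfrac14 .\tag{13}$$

Separating either chain into clusters cuts it into open pieces. By Eq. (13), more than two pieces never lower the energy. The break-up threshold is thus at least $\Sigma_n=\min_{0<a<n}(e_a+e_{n-a})$. Since the extra link of the closed chain is attractive,
$$\bar e_n\le e_n\le\Sigma_n-\tfrac14 .\tag{14}$$
Both chains are bound for every $n$, and so is every state less than $\frac14$ above their ground state.

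Eq. (13) says that $e_n-\frac14$ is subadditive. Hence $e_n/n$ converges to a limit $-\sigma$, with $\sigma\ge\frac14$. If we give each link half the kinetic energy of its two gluons, it contributes at least $-\frac12$, so $\sigma\le\frac12$.

Finally, one gluon in two unit wells at arbitrary positions has energy at least $-2$. Removing it from the closed chain gives $\bar e_n\ge e_{n-1}-2\ge e_n-2$. The two chains therefore have the same $\sigma$, and for large $n$
$$M_{F_n}\simeq M_{B_n}\simeq n\,m\,(1-\sigma\kappa^2),\qquad \tfrac14\le\sigma\le\tfrac12 .\tag{15}$$
These are two trajectories with $M^2\propto n^2$, the behavior suggested in Ref. [5].

### 5.3 Further trajectories

A long polymer is expected to have soft vibrations [13]. We now prove that, for either chain and all sufficiently large $n$, the number $D_n$ of bound states satisfies
$$D_n\ge\exp(c\,n^{1/4}),\qquad c>0 .\tag{16}$$
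The idea, akin to the twist argument of Ref. [21], is that long pieces of the chain can be both displaced and boosted at little cost. Let $\psi$ be the normalized ground state of $h=h_n$, and $e$ its energy.

**Stretching a link.** Let $\rho(y)$ be the probability density of one link variable. It is even. We estimate it by the method of Ref. [22].

The kinetic energy of the two gluons on this link is $-\partial_y^2-\frac14\partial_X^2$, where $X$ is their center. Write $h=-\partial_y^2-\delta(y)+h'(y)$. The operator $h'(y)$ contains the remaining open pieces, whose energy is at least $e_{n-2}\ge e$. It also contains $-\frac14\partial_X^2$ with at most two unit wells, which is at least $-4$. Thus $h'(y)-e\ge-4$.

Multiply $(h-e)\psi=0$ by $\zeta(y)\psi$, with $\zeta\ge0$, and integrate. This gives
$$\int\zeta\,|\partial_y\psi|^2+\frac12\int dy\,\zeta'\rho'\le\zeta(0)\rho(0)+4\int dy\,\zeta\rho .\tag{17}$$
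Put $\tau=\|\partial_y\psi\|$, so that $\sup\rho\le\frac12\int|\rho'|\le\tau$. The choice $\zeta=1$ gives $\tau^2\le\tau+4$, whence $\sup\rho<3$. The choice $\zeta=\max(a-|y|,0)$ gives $\rho(0)-\rho(a)\le3a+12a^2$. Using this bound for $a\le\frac38$ and $\rho(0)<3$ otherwise, we obtain
$$\rho(0)-\rho(a)\le8|a|\tag{18}$$
for every $a$, uniformly in $n$ and in the link.

**A family of states.** Choose integers $r$ and $\ell$ with $2r\ell\le n$. Let $f_1,\dots,f_r$ be unit vectors in $\mathbb R^n$ with disjoint supports. Each equals $(2\ell)^{-1/2}$ on $\ell$ consecutive sites and $-(2\ell)^{-1/2}$ on the next $\ell$. They are orthogonal to the center-of-mass direction. For $u=\sum u_bf_b$ and $w=\sum w_bf_b$ define
$$\psi_{u,w}(x)=e^{iu\cdot x}\psi(x-w).$$
The boost costs $\frac12|u|^2$, because $\psi$ is real. The displacement stretches the links by a total of at most $4\sum_b|w_b|/\sqrt{2\ell}$. By Eq. (18),
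$$\langle\psi_{u,w}|h-e|\psi_{u,w}\rangle\le\frac12|u|^2+\frac{32}{\sqrt{2\ell}}\sum_b|w_b| .$$

Let $W$ be the average of $|\psi_{u,w}\rangle\langle\psi_{u,w}|$ over independent variables $u_b$ and $w_b$. The $u_b$ are centered Gaussians of variance $s^2=1/(8r)$. The $w_b$ are uniform on a centered interval of length $\Lambda=8\sqrt{\pi r}$. If $\ell\ge2^{19}\pi r^3$, then
$${\rm Tr}[W(h-e)]\le\frac1{16}+\frac{8r\Lambda}{\sqrt{2\ell}}\le\frac18 .\tag{19}$$

For any normalized $\varphi$, Plancherel's theorem in $u$ and the Schwarz inequality in the remaining coordinates give
$$\int d^ru\,d^rw\,|\langle\varphi|\psi_{u,w}\rangle|^2\le(2\pi)^r .$$
Multiplying by the maximum of the probability density of $(u,w)$, we find
$$\|W\|\le\Big(\frac{\sqrt{2\pi}}{s\Lambda}\Big)^r=2^{-r}.\tag{20}$$
Moreover, the kernel of $W$ is non-negative, because $\psi>0$ and a Gaussian has a positive Fourier transform.

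**Counting.** For the closed chain let $Q$ be the average of the $n$ cyclic shifts, which projects onto physical states. For the open chain let $Q=1$. Since $W$ and $e^{-\beta h}$ have non-negative kernels, each shift contributes a non-negative amount to the trace below. Keeping only the identity, and using Jensen's inequality with Eq. (19),
$${\rm Tr}\big[WQe^{-\beta(h-e)}\big]\ge\frac1n\,e^{-\beta/8}.$$
On the other hand, all physical states below $e+\frac14$ are bound, by Eq. (14). The same trace is therefore at most $D_n\|W\|+e^{-\beta/4}$.

Choosing $e^{\beta/8}=2n$ and using Eq. (20), we arrive at
$$D_n\ge\frac{2^r}{4n^2}.$$
The conditions on $\ell$ permit $r$ to be a fixed multiple of $n^{1/4}$. This proves Eq. (16).

For every $k$, the $k$-th level of the chain is thus bound for all large $n$. It lies within $\frac14$ of the ground state, so it forms a trajectory with the slope of Eq. (15). *There are infinitely many trajectories in each sector.* The constants in the proof are poor, but Eq. (12) shows that a second fermionic state occurs already at $n=3$.

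### 5.4 Widths

The fastest decay turns three neighboring slow gluons into two fast ones. By Eq. (10), the matrix element of $H/N_f$ is $\pm(\sqrt5/4)\lambda^{-3/2}$. The integral over the two relative momenta of the triple gives $2\pi$ times the wavefunction at the point where the three gluons coincide. The final-state phase space is
$$\int dq\;\delta\Big(\frac1q+\frac1{3-q}-3\Big)=\frac{2}{3\sqrt5}.$$

Different triples put the fast pair at different places in the chain and do not interfere. The golden rule therefore gives the rate
$$(2\pi)^3\,\frac{5}{16\lambda^3}\,\frac{2}{3\sqrt5}\;\kappa^2\sum_i\langle\delta(y_i)\delta(y_{i+1})\rangle ,$$
where $\kappa^2$ comes from the rescaling of the coordinates. A shift of $H/N_f$ changes $M/m$ by half as much, so the width is
$$\Gamma=\frac{\sqrt5}{48}\,\kappa^5\,m\sum_i\big\langle\delta(y_i)\,\delta(y_{i+1})\big\rangle .\tag{21}$$
The expectation value is taken in the normalized eigenstate of $h_n$.

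Eq. (21) holds for open chains with $n\ge3$ and closed chains with $n\ge4$. For the closed chain with $n=3$, cyclicity identifies the final states $(q,q')$ and $(q',q)$. The two amplitudes in Eq. (10) then cancel, as the parity of $B_3$ requires.

Since ground states are positive, $F_n$ with $n\ge3$ and $B_n$ with $n\ge4$ all have non-zero widths. Their coupling to the multi-particle states survives the continuum limit. At fixed $n$ the widths are smaller than the level spacings by $\kappa^3$, so the states counted in Eq. (16) are sharply defined as $\lambda\to\infty$.

### 5.5 Adjoint fermions

At $\lambda=1$ the expansion is not controlled, but a comparison is instructive. In units of $g\sqrt{N_c/\pi}$, the fermionic candidates of Ref. [5] have masses $2.40$, $4.16$, $5.94$ and $6.34$. The bosonic candidates of Ref. [4] have masses $3.29$, $5.07$ and $6.76$. We identify them tentatively with $F_1,F_2,F_3,F_3'$ and $B_2,B_3,B_4$.

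Exactly four of them lie below their thresholds, as in Sec. 5.1. The spacings along the leading trajectories are $1.76$ and $1.78$ for the fermions, and $1.78$ and $1.69$ for the bosons, as Eq. (15) suggests. The ratio of the binding energies of $F_3$ and $F_2$ is $1.97$, against $2.09$ at large $\lambda$.

The fourth fermion does not fit the equal spacing. It lies $3\%$ below $M_{F_1}+M_{F_2}$, and it first appears at $K=9/2$, the lowest resolution at which three gluons can be odd under $R$. Both facts are expected of $F_3'$.

Not everything agrees so well. The ratio of the binding energies of $B_2$ and $F_2$ is $2.4$ rather than $4$.

## 6 Summary and Discussion

We have determined the single-particle content of massless QCD$_2$ at large $\lambda$ for any fixed number of gluons. The masses are given by the chain Hamiltonian, Eq. (11), and the widths by Eq. (21). Four states lie below their continua. The two trajectories proposed in Ref. [5] exist and have a common slope, but they are only the leading ones among infinitely many, and their higher members are resonances. The one- and two-gluon masses were known [11]. The results for three and more gluons are new.

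The statements have different status. Eqs. (13)–(20) are proved for the chain. The reduction to the chain, the widths and Appendix B are derived in perturbation theory, with the usual power counting of an effective theory. We have not given mathematical error bounds for this expansion. Where Eq. (21) vanishes for an excited state, no symmetry forbids a decay at higher order, but we have not computed it.

The limit $\lambda\to\infty$ is taken at fixed $n$, and we do not settle the conjecture of Ref. [5] at $\lambda=1$. We do find that its premise, a particle content independent of $\lambda$ with one trajectory per sector, fails at large $\lambda$.

A heuristic estimate suggests why the adjoint spectrum has been hard to read. Free vibrations of the chain would have spacings of order $\kappa^2m/n$ and would raise Eq. (16) to $\exp(c\sqrt n)$. The widths grow like $n\kappa^5m$. Individual levels should then be resolved only for $n\lesssim\kappa^{-3/2}$, which leaves very few at $\lambda=1$. DLCQ calculations at intermediate $\lambda$ could test this picture by following $F_3'$ and measuring the width of $F_3$.

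## Appendix A: Recovering the exact levels at $K=7/2$

The exchange amplitude ${\cal A}_r$ involves no zero modes and can be tested at finite $K$. Let $A_n={\rm Tr}[J(-n)J(n)]/N_c$. In the fermionic sector at $K=7/2$, the Sugawara construction gives $A_1+A_2+A_3=3\lambda+4$. Therefore
$$H/N_c=3\lambda+4-\tfrac34A_2-\tfrac89A_3 .$$

The operator $J(3)$ maps a singlet to the primary. The operator $J(2)$ maps it to the two adjoint states of level one, formed with the $f$ and $d$ symbols. Hence
$$A_3=|v\rangle\langle v|,\qquad A_2=|u_f\rangle\langle u_f|+|u_d\rangle\langle u_d| ,$$
where $v$, $u_f$ and $u_d$ are obtained by acting on those states with $J(-3)$ and $J(-2)$. The current algebra gives
$$\langle v|v\rangle=3\lambda+2,\qquad\langle u_f|u_f\rangle=\langle u_d|u_d\rangle=2\lambda+2,\qquad|\langle v|u_f\rangle|^2=2\lambda+2,$$
and $u_d$ is orthogonal to the other two.

Thus $u_d$ has $H/N_c=\frac32\lambda+\frac52$. Two further levels are $3\lambda+4-\mu$, where
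$$\mu^2-\Big(\frac{25}{6}\lambda+\frac{59}{18}\Big)\mu+\frac43(\lambda+1)(3\lambda+1)=0 .$$
At $\lambda=1$ the two lowest of these levels give $M^2=5.2227$ and $14$, as in Table 2 of Ref. [5].

At large $\lambda$ the smaller root gives $H/N_c=\frac32\lambda+\frac{51}{14}$. This level and $u_d$ are the antisymmetric and symmetric combinations of two gluons with momenta $1$ and $2$. They are split by $\frac87$, with the symmetric one lower. Sec. 3 predicts the splitting $2{\cal A}_r/(p_1p_2)$ at $e^\theta=2$, which is $\frac87$, with the same sign.

## Appendix B: The two threshold states

The bounded solutions of $h_3\psi=-\frac14\psi$ for the closed and the open chain are [19]
$$\psi_+=\sum_{i<j}e^{-|x_i-x_j|/2}-4\,e^{-\sum_{i<j}|x_i-x_j|/4},$$
$$\psi_-=\epsilon_2e^{-|y_1|/2}+\epsilon_1e^{-|y_2|/2}-(\epsilon_1+\epsilon_2)e^{-|y_1+y_2|/2},$$
with $\epsilon_i={\rm sgn}\,y_i$.

Corrections of relative order $\kappa$ only renormalize the contact term and leave these solutions at threshold. At relative order $\kappa^2$ we need relativistic kinematics, the $\theta^2$ terms of Eq. (8), and a three-body contact term. We compare with a relativistic theory that has factorized scattering [23]. There a particle passes a two-body bound state without reflection, so the threshold solution persists. Only the difference between the two theories can move it.

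**The closed chain.** The symmetric sector describes identical bosons with amplitude ${\cal A}_t+{\cal A}_r$. Through order $\theta^2$ this is matched by the sine-Gordon breather S-matrix times a factor $e^{i\mu\sinh\theta}$. What remains is a three-body contact term. Since $\psi_+\neq0$ at the triple point, an attraction binds a second state and a repulsion does not [24].

The strength of this term is the symmetrized $3\to3$ tree amplitude at threshold, taken along directions in which the momenta change. That amplitude vanishes in the factorized theory. Its poles cancel between the two time orderings, because the two-body S-matrix is a scalar. We may therefore choose any convenient direction.

Let the incoming gluons have $\omega=1$, and the outgoing ones have complex frequencies $\omega_a=1+\delta_a$. The conditions $\sum\omega_a=\sum1/\omega_a=3$ make the $\delta_a$ the roots of $\delta^3=\eta(1+\frac32\delta)$, where $\eta\to0$. Thus
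$$\sum_a\delta_a^{-1}=-\tfrac32,\qquad\sum_a\delta_a^{-2}=\tfrac94 .$$
For distinct $a,b,c$ we also have $\delta_b\delta_c=\delta_a^2$ and $\delta_b^2+\delta_c^2=-\delta_a^2$, up to $O(\eta)$.

Let $j_{kl}$ be the current with $k$ outgoing legs followed by $l$ incoming ones, summed over the orders of the outgoing legs. We label $j_{1l}$ by its outgoing gluon, and $j_{2l}$ by the outgoing gluon it omits. Symmetrized currents with legs of only one kind vanish. With $C_a=\omega_a+1/\omega_a$, Eq. (6) becomes
$$j_{11}(a)=-\frac{1+\omega_a}{C_a-1},\qquad j_{12}(a)=-\frac{\omega_a\,j_{11}(a)}{2C_a-4},\qquad j_{21}(c)=\frac{\sum(\omega_a-\omega_b-1)\,j_{11}(a)}{2C_c-4},$$
$$j_{22}(c)=\frac{\sum(\omega_a-\omega_b-2)\,j_{12}(a)+(\omega_c-3)\,j_{21}(c)}{C_c-1},$$
$$S_{32}=\sum_c\big[(1-2\omega_c)\,j_{22}(c)+(2-2\omega_c)\,j_{21}(c)\big].$$
The unlabeled sums run over the two orders of $(a,b)$, and the last term comes from $j_{31}$.

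Up to terms that vanish with $\eta$,
$$j_{12}=\frac{2+5\delta+2\delta^2}{2\delta^2},\qquad j_{21}=\frac{4+3\delta+4\delta^2}{2\delta^2},$$
and collecting their coefficients gives
$$S_{32}=\sum_a\Big[(4-7\delta_a+8\delta_a^2)\,j_{12}(a)+(2+\delta_a-4\delta_a^2)\,j_{21}(a)\Big]=\sum_a\Big(\frac{8}{\delta_a^2}+\frac8{\delta_a}-8\Big)=-18 .$$
The sign is opposite to that of the attractive two-body amplitude. The three-body force is repulsive, and there is no fifth stable particle.

**The open chain.** Here $\psi_-$ is antisymmetric in gluons 1 and 3, which therefore behave as identical fermions. It vanishes at the triple point, so the three-body term is irrelevant.

Write the tree-level phase shifts as $2\delta=\frac\kappa2\phi$. In the even and odd channels of a link, $\phi=({\cal A}_t\pm{\cal A}_r)/\sinh\theta$. Eq. (8) gives
$$\phi_e=\frac4\theta-\frac{19}{6}\theta,\qquad\phi_o=\frac{17}6\theta ,$$
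while $\phi_{13}=0$ because gluons 1 and 3 are not linked.

The factorized two-species S-matrix is of six-vertex type [23]. Multiplied by a common phase, it has
$$\phi_e=2\gamma\coth\frac{\gamma\theta}2+\mu\theta,\qquad\phi_o=2\gamma\tanh\frac{\gamma\theta}2+\mu\theta,\qquad\phi_{13}=\mu\theta .$$
Matching the link channels through order $\theta$ gives $\gamma=3$ and $\mu=-\frac{37}6$. Relative to the factorized theory, QCD$_2$ therefore has an extra odd-wave attraction between gluons 1 and 3.

With $z=x_3-x_1$, an interaction $-v|\partial_z\psi|^2_{z=0}$ produces $2\delta=v\theta/2$ in units where $m=1$. Hence $v=\frac{37}{6}\kappa$, which becomes $\frac{37}6\kappa^2$ in the units of $h_3$. Since $\int|\partial_z\psi_-|^2_{z=0}=\frac12$, the perturbation has the matrix element $-\frac{37}{12}\kappa^2$ in $\psi_-$.

Far from the origin, $\psi_-$ describes a gluon at distance $\xi$ from $F_2$, with reduced mass $\frac23$. There are four such regions, each of weight $\int dy\,e^{-|y|}=2$. The function $\psi_-e^{-\alpha\xi}$ therefore has norm squared $4/\alpha$ for small $\alpha$. Its energy relative to threshold is
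$$\frac34\alpha^2-\frac{37}{48}\kappa^2\alpha .$$
The minimum lies at $\alpha=\frac{37}{72}\kappa^2$, which gives Eq. (12).

The width (21) vanishes for this state. The leading decay involves one derivative and is further diluted by the size $1/\alpha$. It is of order $\kappa^9m$, which is small compared with the binding energy.
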